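\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Bos}{\mathsf{Bos}}
\newcommand{\Fer}{\mathsf{Fer}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\Th}{\mathrm{Th}}
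\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pan}{\widehat{\pi}_!^{\,\mathrm{an}}}
\newcommand{\ptop}{\widehat{\pi}_!^{\,\mathrm{top}}}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The elliptic index theorem, mode by mode]{The elliptic index theorem with complex coefficients, one Fourier mode at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans used supersymmetric field theories in dimensions $0$, $1$ and $2$ to construct analytic and topological pushforwards in de~Rham cohomology, $\KO\otimes\C$ and $\TMF\otimes\C$, and showed that they agree on cocycles. We give a short proof of this theorem, and of the constructions behind it, in all three dimensions at once. A change of frame turns every regularized determinant in the theory into a product of factors $\det(1+F/\lambda)^{\pm1}$, where $F$ is a curvature form. The tangent and normal factors then cancel separately in each Fourier mode.
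\end{abstract}

\maketitle

\section{Introduction}

Quantization of the supersymmetric $\sigma$-model is expected to define an analytic index in elliptic cohomology \cite{Witten,ST}, equal to the topological index that comes from the string orientation of $\TMF$ \cite{AHR}. For complex coefficients and perturbative quantization, this is a theorem of Berwick-Evans \cite{BE}. It has four parts, each with a version in dimension $d=0,1,2$.
\begin{enumerate}
\item[I:] Sections of line bundles on a stack of constant super tori are cocycles for de~Rham cohomology, $\KO\otimes\C$ or $\TMF\otimes\C$.
\item[II:] A regularized determinant in the $\sigma$-model gives $1$, the $\hat A$-form or the Witten form, and hence an analytic pushforward.
\item[III:] A theory of fermions gives a Thom cocycle, and hence a topological pushforward.
\item[IV:] The two pushforwards are equal on cocycles.
\end{enumerate}

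We prove IV, together with I--III, directly from the definitions. The argument rests on two identities. The first says that in a suitable frame the covariant derivative along the odd vector field $D=\partial_\theta+\theta Q$ is
\begin{equation}\label{eq:A}
\nabla_D=\partial_\theta+\theta(Q+F).
\end{equation}
Here $F$ is the curvature, and the dimension enters only through the constant vector field $Q$. The second says that the curvatures of the tangent and normal bundles of an embedded family satisfy
\begin{equation}\label{eq:B}
\det(1+cF_T)\,\det(1+cF_\nu)=1\qquad\text{for all }c\in\C
\end{equation}
as differential forms. By \eqref{eq:A}, a Fourier mode on which $Q$ acts by $\lambda$ contributes $\det(1+F_T/\lambda)^{-1}$ to the analytic pushforward and $\det(1+F_\nu/\lambda)$ to the topological one. By \eqref{eq:B}, these contributions are equal before any infinite product is taken.

The proof in \cite{BE} takes the three dimensions in turn. It constructs groupoid presentations, checks the invariance of the action functionals, expands five actions in component fields and evaluates four regularized determinants. It ends by comparing the answers through an identity of Pontryagin forms, which is stated there without proof. Below, the presentations and invariance checks are not needed, one change of frame replaces the five expansions, and there is a single determinant. The identity of forms is proved.

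The contribution of this paper is that reduction; the ingredients are known. The case $d=0$ of I is due to Hohnhold--Kreck--Stolz--Teichner \cite{HKST}. For $d=1$, formula \eqref{eq:A} underlies the work of Han and Dumitrescu on super parallel transport \cite{Han,Dum}. Products over Fourier modes go back to Atiyah and Witten \cite{Atiyah}. Versions for the Witten class are in \cite{AM,BE2,CFL}, where they are used to compute the localized integral over a loop or double loop space. The Thom form and the argument that it is closed are due to Mathai--Quillen \cite{MQ}; see also \cite[\S1.6]{BGV}. Identity \eqref{eq:B} is classical \cite[\S5]{CS}, and the trace argument we use is close to that of Simons--Sullivan \cite[\S1]{SS}.

Two statements in \cite{BE} need care. First, an isometric embedding of Riemannian families has to respect their horizontal distributions. Otherwise IV holds up to an exact form, and can fail on cocycles (Proposition~\ref{prop:P}). Second, \cite{BE} asserts that for $d=2$ no ordering of the modes makes the determinant a cocycle when the form $p_1$ is nonzero. This is true of the usual ordering but not of all orderings (Proposition~\ref{prop:order}). We prove the exact criterion, on which IV does not depend.

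\subsection*{Organization of the paper}
The definitions are recalled in \S\ref{sec:context} and the results are stated in \S\ref{sec:results}. The proofs occupy \S\S\ref{sec:model}--\ref{sec:index}. The two points just mentioned are settled in the appendix, which the proofs do not use.

\subsection*{Conventions}
Supermanifolds have structure sheaves over $\C$, and differential forms are complex-valued. Real vector bundles are oriented and carry a metric and a compatible connection. Fiber integration is linear over forms on the base multiplied on the left. Numbered references to \cite{BE} are to the arXiv version.

\section{Context and definitions}\label{sec:context}

\subsection{Constant super tori}
Fix $d\in\{0,1,2\}$ and identify $\R^2=\C$. Let $\Lat$ be the manifold of ordered bases $\ell$ of $\R^d$. Write $\Lambda$ for the lattice spanned by $\ell$, and $\vol$ for the volume of $\R^d/\Lambda$, which is $1$ if $d=0$. All remaining dependence on $d$ is in the following table.
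\[
\begin{array}{c|cccccc}
d & Q & \partial & K & \tilde\mu & \kappa(\mu) & \rho\\ \hline
0 & 0 & 0 & \R^\times & \mu & \mu^{-1} & 1\\
1 & i\partial_t & i\partial_t & \R^\times\cup i\R^\times & \mu & \mu^{-1} & 1\\
2 & -\partial_{\bar z} & \partial_z & \C^\times & \bar\mu & \mu & \vol^{1/2}
\end{array}
\]
The super translation group $\E^{d|1}$ is $\R^{d|1}$ with the group law for which $D=\partial_\theta+\theta Q$ is left-invariant. It is a central extension of $\E^{0|1}$ by $\R^d$. A dilation $\mu\in K$ multiplies $\R^d$ by $\mu^2$ and $\theta$ by $\tilde\mu$.

The stack $\cL^{d|1}_0(M)$ is the stackification of the following prestack. Its objects over $S$ are the $S$-points $(\ell,\phi)$ of
\[
U_M=\Lat\times\Map(\R^{0|1},M),
\]
where $\phi$ is regarded as a map on the super torus $(S\times\R^{d|1})/\Z^d$ that is constant along $\R^d$. A morphism is given locally on $S$ by a super translation with odd part $\eta$, a dilation $\mu$ and a change of basis $\gamma\in\GL_d(\Z)$. It sends $(\ell,\phi)$ to $(\mu^2\ell\gamma,\phi\circ\varphi^{-1})$, where $\varphi(\theta)=\tilde\mu\theta+\eta$. It acts on the odd line bundle $\omega^{1/2}$ by $\kappa(\mu)$.

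Functions on $U_M$ are smooth families $\alpha(\ell)=\sum_j\alpha_j(\ell)$ of forms $\alpha_j(\ell)\in\Omega^j(M)$. In these terms the universal map $\phi$ is given by
\begin{equation}\label{eq:phi}
\phi^*h=h+\theta\,dh,\qquad h\in C^\infty(M).
\end{equation}
The \emph{rescaling} of $\alpha$ is $\sum_j\rho^{-j}\alpha_j$.

\begin{defn}
Let $\cC^k(M)$ be the space of sections of $\omega^{\otimes k/2}$ over $\cL_0^{d|1}(M)$. For $d=2$ we keep only the \emph{holomorphic} sections: the rescaling must be holomorphic in $\ell$ and, locally on $M$, have finitely many negative powers in its $q$-expansion. Elements of $\cC^k(M)$ are called \emph{cocycles}.
\end{defn}

For $d>0$ the characters of $\R^d/\Lambda$ are indexed by $v\in\Z^d$. With $y=v_1\ell_1+v_2\ell_2$ when $d=2$, they are
\[
e_v=\exp(-2\pi i vt/\ell)\quad(d=1),\qquad e_v=\exp\big(\pi(z\bar y-\bar zy)/\vol\big)\quad(d=2).
\]
Thus $Qe_v=\lambda_ve_v$, with $\lambda_v=2\pi v/\ell$ or $\lambda_v=\pi y/\vol$. For $v\neq0$ the vector field $\partial$ also acts on $e_v$ by a nonzero scalar. Set
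\begin{equation}\label{eq:w}
w_v=\frac{i\rho^2\lambda_v}{2\pi},\qquad L=\{w_v\mid v\in\Z^d\}=\begin{cases}(i/\ell)\Z& d=1,\\ (i/2)\Lambda& d=2.\end{cases}
\end{equation}
The coefficient rings are $R_0=\C$, $R_1=\C[\beta^{\pm1}]$ with $\beta=(2\pi\ell)^2$ in degree $-4$, and $R_2=\MF$. The last is the ring of weakly holomorphic modular forms, viewed as functions of $L$, with weight $r$ in degree $-2r$. A form with coefficients in $R_d$ is locally a finite sum of forms times elements of $R_d$.

\subsection{Operators and actions}
Let $p\colon V\to M$ have rank $m$ and curvature $F=F_V$. The bundles $\Bos(V)$ and $\Fer(V)$ over $U_M$ consist of the sections of $\phi^*V$ and $\phi^*\Pi V$ over the super torus. The \emph{components} of a section $s$ are
\[
a=s|_{\theta=0},\qquad b=(\nabla_Ds)|_{\theta=0}.
\]
The sections whose components are proportional to $e_v$ form the weight spaces $\Bos_v(V)$ and $\Fer_v(V)$, of rank $m|m$. Those with $v=0$ are the \emph{zero modes}.

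For an odd operator $O$, the quadratic form $\int\langle s,Os\rangle\,d\theta$ pairs each component of $s$ with the other component of $Os$. Accordingly, $\sdet O$ denotes the Berezinian of $O$ followed by the exchange of $a$ and $b$.

\begin{defn}[{\cite[Definitions 3.10 and 3.23]{BE}}]\label{def:Z}
Let $\Z^d_+$ be the set of nonzero vectors whose first nonzero entry is positive. Define
\begin{align*}
Z_\sigma(V)^{-1}&=\prod_{v\in\Z^d_+}\sdet\big(\nabla_\partial\nabla_D|_{\Bos_v(V)}\big)\,\sdet\big(D|_{\Fer_v(\R^m)}\big),\\
Z_{\MQ}(V)^{-1}&=\prod_{v\in\Z^d_+}\sdet\big(\nabla_D|_{\Fer_v(V)}\big)\,\sdet\big(\partial D|_{\Bos_v(\R^m)}\big).
\end{align*}
\end{defn}

In \cite{BE}, $Z_\sigma$ of the vertical tangent bundle is written $\sdet'_{\rm reg}(\mathrm{Hess}(\cS_\sigma))^{-1/2}$, and $Z_{\MQ}$ is written $\sdet'_{\rm reg}(\nabla_D)^{-1/2}$. For $d=2$ the products depend on an ordering of $\Z^2_+$. We take it to be \emph{admissible}, meaning that $\sum(v_1+v_2\tau)^{-2}$ converges locally uniformly on the upper half plane.

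Let $x$ be the tautological section of $p^*V\to V$. The \emph{Mathai--Quillen action} on $\Fer(p^*V)$ is
\[
\cS(\psi)=\int\Big(\tfrac12\langle\psi,\nabla_D\psi\rangle+i\,\vol^{-1/2}\langle\psi,\phi^*x\rangle\Big).
\]
The integral takes the coefficient of $\theta$, written on the left, and integrates it over $\R^d/\Lambda$. In an oriented orthonormal frame, a zero mode has odd components $\chi_1,\dots,\chi_m$ and even components $b_1,\dots,b_m$. The measure on zero modes is $[d\psi]_0=\rho^m\,db\,d\chi$. Here $db$ is Lebesgue measure, and $\int d\chi$ takes the coefficient of $\chi_1\cdots\chi_m$, written on the right.

\begin{rmk}
The powers of $\rho$ and $2\pi$ above are absorbed in \cite{BE} into the identification of sections with forms. Our Berezinian is the standard one, the even determinant divided by the odd determinant. Some intermediate formulas in \cite{BE} use the reciprocal or other signs; the present conventions are those that give the results stated there.
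\end{rmk}

\subsection{Families}\label{sec:families}
A \emph{family of oriented Riemannian manifolds} is a fiber bundle $\pi\colon M\to B$ with oriented $n$-dimensional fibers, a metric $g$ on the vertical tangent bundle $T$, and a projection $P\colon TM\to T$. We take the fibers to be compact. For noncompact fibers, everything below holds for cocycles whose support is proper over $B$. The connection on $T$ is the projection by $P$ of the Levi-Civita connection of $g\oplus\pi^*g_B$, where $g_B$ is any metric on $B$ \cite{Bismut}.

An embedding $(\pi,\iota)\colon M\to B\times\R^N$ is \emph{fiberwise isometric} if it induces the given structure $(g,P)$, that is,
\begin{equation}\label{eq:iso}
\langle d\iota(Y),d\iota(X)\rangle=g(PY,X)\qquad\text{for }Y\in TM,\ X\in T.
\end{equation}
Such embeddings exist, by Nash's theorem applied to $g\oplus\pi^*g_B$. The normal bundle $\nu$ is the orthogonal complement of $T$ in the trivial bundle $\R^N$. It has the projected connection, and is oriented so that $T\oplus\nu=\R^N$ as oriented bundles.

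\section{Detailed statements of results}\label{sec:results}

\subsection{Results I: cocycles}

\begin{thm}\label{thm:I}
Rescaling is an isomorphism of sheaves of graded algebras,
\[
\cC^k(M)\cong\bigoplus_j\Omega^j_{\rm cl}(M;R_d^{k-j}).
\]
\end{thm}

By the de~Rham theorem, $\cC^\bullet$ is therefore a cocycle model for complex cohomology, $\KO\otimes\C$ or $\TMF\otimes\C$. The formulas in this section describe functions on $U_M$ by their rescalings. In particular, integration of forms defines $\int_{M/B}\colon\cC^k(M)\to\cC^{k-n}(B)$.

\subsection{Results II: determinants}
Put
\[
s_k(V)=\tfrac12\Tr\big((iF/2\pi)^{2k}\big),\qquad G_{2k}=2\sum_{v\in\Z^d_+}w_v^{-2k}.
\]
The form $s_k$ is the sum of the $2k$-th powers of the Pontryagin roots, so $s_1=p_1$. If $2k>d$, then $G_{2k}$ converges absolutely and lies in $R_d^{-4k}$. Hence
\[
W(V)=\exp\Big(\sum_{2k>d}\frac{G_{2k}}{2k}\,s_k(V)\Big)
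\]
lies in $\cC^0(M)$. For $d=0$ it equals $1$. For $d=1$ it is the $\hat A$-form, with characteristic series $(u/2)/\sinh(u/2)$ at $\beta=1$. For $d=2$ it is the modular Witten form $\Wit(V)$, with characteristic series $u/\sigma(u;L)$ for the Weierstrass function $\sigma$. A \emph{rational string structure} on $V$ is a $3$-form $H$ with $dH=p_1(V)$.

\begin{thm}\label{thm:II}
Factor by factor,
\begin{equation}\label{eq:Z}
Z_\sigma(V)=Z_{\MQ}(V)^{-1}=\prod_{v\in\Z^d_+}\det\Big(1+\frac{iF}{2\pi w_v}\Big)^{-1}.
\end{equation}
For $d\le1$ the product converges absolutely to $W(V)$. For $d=2$ it converges in any admissible ordering to $e^{G_2p_1(V)/2}\,\Wit(V)$, and the following hold.
\begin{enumerate}
\item[(i)] $Z_\sigma(V)$ is a cocycle if and only if $p_1(V)=0$ as a form or $G_2\in\MF$.
\item[(ii)] $Z_\sigma(V)$ is a section of a line bundle $\cA(p_1(V))$ on $\cL^{2|1}_0(M)$, and $Z_{\MQ}(V)$ is a section of its dual.
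\item[(iii)] A rational string structure determines a concordance, that is, a line bundle with section over $\cL^{2|1}_0(M\times\R)$, between $(\cA(p_1(V)),Z_\sigma(V))$ and the trivial bundle with section $\Wit(V)$. The dual concordance joins $Z_{\MQ}(V)$ to $\Wit(V)^{-1}$. These endpoints depend on neither the ordering nor the string structure.
\end{enumerate}
\end{thm}

The \emph{analytic pushforward} is $f\mapsto\int_{M/B}f\,Z_\sigma(T)$, where for $d=2$ the determinant is replaced by the endpoint of its concordance. So in every dimension
\[
\pan(f)=\int_{M/B}f\,W(T).
\]

\subsection{Results III: Thom cocycles}
Let $\epsilon(m)=1$ for even $m$ and $\epsilon(m)=i$ for odd $m$.

\begin{thm}\label{thm:III}
The integral over zero modes
\[
u_V=\frac{\epsilon(m)}{(2\pi)^m}\int e^{-\cS}[d\psi]_0
\]
is the Mathai--Quillen form. It is a closed $m$-form on $V$, independent of $\ell$, with Gaussian decay along the fibers and $\int_{V/M}u_V=1$.
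\end{thm}

The \emph{Thom cocycle} is $p^*Z_{\MQ}(V)\,u_V$, again with the determinant replaced by the endpoint of its concordance when $d=2$. So in every dimension it is
\[
\Th(V)=p^*W(V)^{-1}\,u_V\in\cC^m(V).
\]
This is the usual representative of the complexified Thom class \cite{MQ,AHR}. We transport it to the open unit disk bundle by $x\mapsto x/\sqrt{1+|x|^2}$ and extend by zero. The result is smooth because of the Gaussian decay.

\subsection{Results IV: the index theorem}
Choose a tubular neighborhood $\jmath\colon\nu\hookrightarrow B\times\R^N$ over $B$, preserving fiberwise orientations, and write $\jmath_*$ for extension by zero. The \emph{topological pushforward} is
\[
\ptop(f)=\int_{(B\times\R^N)/B}\jmath_*\big(p^*f\cdot\Th(\nu)\big).
\]

\begin{thm}[{\cite[Theorem 3.29]{BE}}]\label{thm:IV}
Let $\pi\colon M\to B$ be a family of oriented Riemannian manifolds with a fiberwise isometric embedding in $B\times\R^N$. If $d=2$, suppose that $T$ has a rational string structure; this determines one on $\nu$. Then
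\[
\pan=\ptop\colon\cC^k(M)\longrightarrow\cC^{k-n}(B).
\]
\end{thm}

The proof shows more: the products $Z_\sigma(T)$ and $Z_{\MQ}(\nu)$ have the same factors, whether or not there is a string structure.

\section{The cocycle model}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Sections over a stackification can be computed on the prestack. By the Yoneda lemma, a section of $\omega^{\otimes k/2}$ is thus a function $\alpha$ on $U_M$, of the parity of $k$, with
\[
\alpha(\mu^2\ell\gamma,\phi\circ\varphi^{-1})=\kappa(\mu)^k\alpha(\ell,\phi).
\]
We impose this for each type of morphism, using \eqref{eq:phi}. Invariance under $\gamma$ says that $\alpha$ depends only on $\Lambda$. A translation sends $h$ to $h-\eta\,dh$ and fixes $dh$. It therefore sends $\alpha$ to $\alpha-\eta\,d\alpha$, and invariance says that $\alpha$ is closed. A dilation sends $dh$ to $\tilde\mu^{-1}dh$, so the last condition is $\alpha_j(\mu^2\ell)=\tilde\mu^j\kappa(\mu)^k\alpha_j(\ell)$. For $a_j=\rho^{-j}\alpha_j$ this reads
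\[
a_j(\mu^2\ell)=\mu^{j-k}a_j(\ell)\quad(d\le1),\qquad a_j(\mu^2\ell)=\mu^{k-j}a_j(\ell)\quad(d=2),
\]
since $\rho(\mu^2\ell)=\mu\bar\mu\,\rho(\ell)$ when $d=2$. Taking $\mu=-1$ shows that the parity condition is automatic.

For $d=0$, the condition says that $a_j=0$ unless $j=k$. For $d=1$ we have $a_j(-\ell)=a_j(\ell)$, so $\mu=i$ shows that $a_j=0$ unless $4$ divides $j-k$. In that case the condition says that $a_j$ is $\beta^{(j-k)/4}$ times a fixed closed form.

For $d=2$ it is the transformation law of weight $(j-k)/2$. Holomorphy then says that, locally on $M$, $a_j$ takes values in a space of modular forms of this weight with bounded pole order at the cusp. Such a space is finite-dimensional, so this is equivalent to $a_j\in\Omega^j_{\rm cl}(M;\MF^{k-j})$.

Finally, rescaling is multiplicative and natural in $M$.
\end{proof}

\section{Determinants and Thom forms}\label{sec:det}

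Theorems~\ref{thm:II} and~\ref{thm:III} both follow from one local computation. Work in an oriented orthonormal frame of $V$ with connection matrix $A$, so that $F=dA+A^2$. Sections are column vectors of functions, and passing from $V$ to $\Pi V$ only reverses their parity. No rescaling is applied until we say so.

\begin{lem}\label{lem:frame}
Write a section of $\phi^*V$ or $\phi^*\Pi V$ as $s=(1-\theta A)(a+\theta b)$. Then
\[
\nabla_Ds=(1-\theta A)\big(b+\theta(Q+F)a\big),\qquad\nabla_\partial s=\partial s.
\]
In particular, $a$ and $b$ are the components of $s$. The matrix $1-\theta A$ is orthogonal, and the components of $\phi^*x$ are $x$ and $\nabla x=dx+Ax$.
\end{lem}

\begin{proof}
By \eqref{eq:phi}, contracting $\phi^*(h_1\,dh_2)$ with $D$ gives $(h_1+\theta\,dh_1)\,dh_2$, and contracting it with $\partial$ gives $0$. Hence $\nabla_\partial=\partial$ and $\nabla_D=\partial_\theta+\theta Q+A+\theta\,dA$. Applying the latter to $s=a+\theta(b-Aa)$ gives
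\[
(b-Aa)+\theta Qa+\big(Aa-\theta Ab+\theta A^2a\big)+\theta\,dA\,a=b+\theta\big((Q+F)a-Ab\big),
\]
which is the stated formula. The matrix $\theta A$ is skew, has even entries and squares to zero, so $1-\theta A$ is orthogonal. Lastly, $\phi^*x=x+\theta\,dx=(1-\theta A)(x+\theta\nabla x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Fix $v\neq0$. By Lemma~\ref{lem:frame}, $\nabla_D$ followed by the exchange of components acts on the weight space by
\[
(a,b)\longmapsto\big((\lambda_v+F)a,\ b\big).
\]
So $\sdet\nabla_D$ is $\det(\lambda_v+F)$ on $\Bos_v(V)$, and is the reciprocal on $\Fer_v(V)$. The operator $\nabla_\partial$ is a nonzero scalar on a space of rank $m|m$, so it does not change the Berezinian. The trivial bundle is the case $F=0$. The $v$-th factors in the two products of Definition~\ref{def:Z} are therefore $\det(1+F/\lambda_v)$ and its reciprocal. Rescaling replaces $F/\lambda_v$ by $F/(\rho^2\lambda_v)=iF/(2\pi w_v)$, which proves \eqref{eq:Z}.

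Since $F$ is nilpotent and its odd powers have zero trace,
\[
-\log\det\Big(1+\frac{iF}{2\pi w_v}\Big)=\sum_{k\ge1}\frac{s_k(V)}{k\,w_v^{2k}}
\]
is a finite sum. Summing over $v$ gives $Z_\sigma(V)=\exp\sum_{k\ge1}G_{2k}s_k(V)/2k$. The sums over $v$ converge absolutely except when $d=2$ and $k=1$, where admissibility gives convergence to a holomorphic function $G_2$ on $\Lat$. This proves the stated values of the product.

Now let $d=2$. As $\Wit(V)$ is an invertible cocycle, $Z_\sigma(V)$ is a cocycle exactly when $G_2\,p_1(V)$ is. Part (i) then follows from Theorem~\ref{thm:I}.

For a closed $4$-form $\xi$, the function $e^{G_2\xi/2}$ on $U_M$ is invertible. The ratio of its values at the target and source of a morphism is multiplicative under composition. It defines a line bundle $\cA(\xi)$, of which $e^{G_2\xi/2}$ is a section. This construction commutes with pullback, $\cA(0)$ is trivial, and $\cA(-\xi)$ is dual to $\cA(\xi)$. Taking $\xi=p_1(V)$ gives (ii).

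For (iii), let $r$ be the coordinate on $\R$ and consider the section $e^{G_2\,d(rH)/2}\,\Wit(V)$ of $\cA(d(rH))$ over $\cL_0^{2|1}(M\times\R)$. It restricts to $Z_\sigma(V)$ at $r=1$ and to $\Wit(V)$ at $r=0$. Its reciprocal is the dual concordance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
On a zero mode $(\chi,b)$ the operator $Q$ vanishes, and Lemma~\ref{lem:frame} gives
\[
\cS=\frac{\vol}{2}\big(\langle b,b\rangle-\langle\chi,F\chi\rangle\big)+i\,\vol^{1/2}\big(\langle b,x\rangle-\langle\chi,\nabla x\rangle\big).
\]
Scaling $b$ and $\chi$ by the same positive factor preserves $db\,d\chi$, so we may set $\vol=1$. In $\cS$, each $\chi$ is accompanied by one form degree. Hence $\int e^{-\cS}db\,d\chi$ is an $m$-form, and rescaling removes the factor $\rho^m$ in the measure. The Gaussian integral in $b$ leaves
\[
u_V=\frac{\epsilon(m)}{(2\pi)^{m/2}}\,e^{-|x|^2/2}\int\exp\Big(\tfrac12\langle\chi,F\chi\rangle+i\langle\chi,\nabla x\rangle\Big)d\chi.
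\]
This is the formula of Mathai and Quillen. It is independent of the oriented orthonormal frame and has Gaussian decay. On a fiber, $F=0$ and $\nabla x=dx$, and the last integral is $(-i)^{m^2}dx_1\cdots dx_m=\epsilon(m)^{-1}dx_1\cdots dx_m$. So $\int_{V/M}u_V=1$.

To see that $u_V$ is closed, fix a point of $M$ and choose the frame so that $A=0$ there. Over that point, $dF=0$, $dx=\nabla x$ and $d(\nabla x)=Fx$. Let
\[
\delta=\sum_j\Big(b_j\frac{\partial}{\partial\chi_j}+(F\chi)_j\frac{\partial}{\partial b_j}\Big).
\]
Since $F$ is skew, $\delta\big(\langle b,b\rangle-\langle\chi,F\chi\rangle\big)=0$, and
\[
d\cS=i\langle b,\nabla x\rangle+i\langle\chi,Fx\rangle=-\delta\cS.
\]
Thus $d\,e^{-\cS}=-\delta e^{-\cS}$ is a sum of total derivatives in $\chi$ and $b$, and its integral vanishes.
\end{proof}

\section{The two pushforwards agree}\label{sec:index}

\begin{lem}\label{lem:cancel}
For a fiberwise isometric embedding, $\Tr F_T^k+\Tr F_\nu^k=0$ for all $k\ge1$. Consequently \eqref{eq:B} holds.
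\end{lem}

\begin{proof}
We first check that the connection on $T$ is the projection of the trivial connection on $\R^N$. For a metric $h$ on $M$, vertical vector fields $X,X'$ and any vector field $Y$, the Koszul formula is
\begin{equation}\label{eq:Koszul}
\begin{split}
2h(\nabla_YX,X')={}&Yh(X,X')+Xh(Y,X')-X'h(Y,X)\\
&+h([Y,X],X')-h([Y,X'],X)-h([X,X'],Y).
\end{split}
\end{equation}
Every occurrence of $h$ has a vertical argument. So the connection on $T$ can be computed from any metric whose restriction to $TM\times T$ is $g(P\,\cdot,\cdot)$. By \eqref{eq:iso}, the metric induced from $B\times\R^N$ is one of these. For that metric, the Gauss formula gives $h(\nabla_YX,X')=\langle Y(d\iota\,X),d\iota\,X'\rangle$, as required.

In a local orthonormal frame adapted to $T\oplus\nu$, the trivial connection therefore has matrix $A+\Sigma$, where $A$ is the block diagonal connection matrix of $T\oplus\nu$ and $\Sigma$ is off-diagonal. The block diagonal part of the flatness equation $d(A+\Sigma)+(A+\Sigma)^2=0$ is
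\[
F_T\oplus F_\nu=-\Sigma^2.
\]
The entries of $\Sigma$ are $1$-forms, so $\Tr(\Sigma\,\Sigma^{2k-1})=-\Tr(\Sigma^{2k-1}\Sigma)$, and $\Tr\Sigma^{2k}=0$. This is the first claim, and $\det=\exp\Tr\log$ gives \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IV}]
By \eqref{eq:Z} and Lemma~\ref{lem:cancel}, the products $Z_\sigma(T)$ and $Z_{\MQ}(\nu)$ have the same factors. The lemma also gives $s_k(\nu)=-s_k(T)$, so $W(\nu)^{-1}=W(T)$. For $d=2$, if $H$ is a rational string structure on $T$, then $-H$ is one on $\nu$, and the two concordances coincide. Since $\jmath$ is a map over $B$, Fubini's theorem and Theorem~\ref{thm:III} give
\[
\ptop(f)=\int_{M/B}\Big(f\,W(\nu)^{-1}\int_{\nu/M}u_\nu\Big)=\int_{M/B}f\,W(T)=\pan(f).\qedhere
\]
\end{proof}

\appendix
\section{On the hypotheses}

\subsection{The horizontal distribution}
Horizontal distributions enter the index theorem in differential $\mathrm K$-theory in a similar way \cite{FL}.

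\begin{prop}\label{prop:P}
Suppose that the embedding is only assumed to be isometric on each fiber, with no condition on $P$. Then $\pan(f)-\ptop(f)$ is exact for every cocycle $f$. It vanishes if $d=0$ or if $B$ is a point. For $d=1,2$ it can be nonzero.
\end{prop}

\begin{proof}
There is a unique projection $P'$ satisfying \eqref{eq:iso}, and Theorem~\ref{thm:IV} applies to $(g,P')$. By Chern--Weil theory, changing $P'$ to $P$ changes each $s_k(T)$, and so $W(T)$, by an exact form. This proves the first claim. If $d=0$ then $W=1$, and if $B$ is a point then $P=P'$.

For the last claim, take $B=\R^8$ and $M=B\times S^2$, with the round sphere in $\R^3$. A rational string structure exists because $H^4(M;\R)=0$. Let $\varpi$ be the area form, $J$ the rotation of $TS^2$ by a right angle, and $X_0=x_1\partial_2-x_2\partial_1$, so that $dX_0^\flat=2x_3\varpi$. Choose a $1$-form $\alpha$ on $B$ with $(d\alpha)^4\ne0$, and set $P=P'-\alpha\otimes X_0$.

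By \eqref{eq:Koszul}, this changes the connection on $T$ by $-x_3\alpha J$. Hence $s_k(T)=e^{2k}$ with $2\pi e=\varpi+d(x_3\alpha)$. Since $\varpi\wedge\varpi=\varpi\wedge dx_3=0$, the $8$-form component of $\pan(\varpi)$ is
\[
c\,\Big(\frac{d\alpha}{2\pi}\Big)^4\int_{S^2}x_3^4\,\varpi\ne0,
\]
where $c=7\beta^2/5760$ for $d=1$ and $c=G_4/4$ for $d=2$. But $\nu$ has rank one, so $W(\nu)=1$ and $\ptop(\varpi)=4\pi$.
\end{proof}

\subsection{The ordering of the modes}
Summation of $G_2$ over expanding shapes is studied in \cite{RS}. For general orderings we use the following theorem of Banaszczyk \cite{Ban}. Let $\sum u_j$ converge to $u$ in a real nuclear Fr\'echet space, and let $\Gamma$ be the set of continuous real linear functionals $\zeta$ with $\sum|\zeta(u_j)|<\infty$. Then the sums of the convergent rearrangements form the set $u+\Gamma^\perp$.

\begin{prop}\label{prop:order}
There is an admissible ordering for which $G_2$ is Eisenstein's iterated sum, and then $G_2\notin\MF$. There is also an admissible ordering for which $G_2=0$.
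\end{prop}

\begin{proof}
Put $u_v=(v_1+v_2\tau)^{-2}$, and order $\Z^2_+$ so as to exhaust the rectangles $|v_1|\le r^2$, $|v_2|\le r$ in turn. The sum of $|u_v|$ between consecutive rectangles is $O(1/r)$, locally uniformly in $\tau$. So is its sum over the part of the strip $|v_2|\le r$ outside the $r$-th rectangle. The ordering is therefore admissible, and $2\sum u_v$ is the iterated sum $E(\tau)=\sum_{v_2}\sum'_{v_1}u_v$. This is not modular, as $E(-1/\tau)=\tau^2E(\tau)-2\pi i\tau$ \cite[Ch.~VII, \S4.4]{Serre}.

Apply Banaszczyk's theorem to this series, in the space of holomorphic functions on the upper half plane. For $\zeta\in\Gamma$, the function $v\mapsto\zeta(u_v)$ on $\R^2\setminus\{0\}$ is continuous, even and homogeneous of degree $-2$. If it were not identically zero, then $|\zeta(u_v)|\geq c|v|^{-2}$ on some open cone with $c>0$, and $\sum|\zeta(u_v)|$ would diverge. So every $u_v$ lies in $\Gamma^\perp$, and hence so does the sum. It follows that some rearrangement converges to $0$.
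\end{proof}

By Theorem~\ref{thm:II}(i), the obstruction in \cite[Theorems 3.16(i) and 3.26(i)]{BE} holds for the first ordering. For the second, $Z_\sigma(V)=\Wit(V)$ for every $V$.

\end{document}
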